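\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\ff{{\mathcal F}}
\def\G{{\mathcal G}}
\def\U{{\mathcal U}}
\def\E{{\mathcal E}}
\def\bu{{\mathbf u}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hess}{H}

\begin{document}
\title{The Partial Differential L\"uroth Problem in Differential Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ff$ be a differential field of characteristic 0 with any number $m\geq2$ of commuting derivations.
We determine, up to isomorphism over $\ff$, all differential subfields of $\ff\langle u_1,\ldots,u_n\rangle$ of differential transcendence degree one over $\ff$.
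Nothing is assumed about $\ff$ or about the differential dimension polynomial.
Besides the simple extension, characterized by Li and Wei, there are three families: function fields of linear systems modulo scalars, of the space of codimension one foliations, and of the space of transversely projective foliations.
For differentially closed $\ff$ we decide which of these fields are isomorphic.
As an application, a unirational differential curve is rational if and only if its module of differentials is free, and stably rational if and only if this module is projective.
The two properties coincide for all curves over $\ff$ exactly when $\ff$ is a field of constants.
\end{abstract}

\maketitle

\section{Introduction}

The L\"uroth problem asks for the subfields of a field of rational functions, that is, for the birational types of unirational varieties.
In dimension one there is a single type. An intermediate field of $k(t_1,\ldots,t_n)/k$ of transcendence degree one is a simple extension of $k$ \cite{Luroth,Igusa}.

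Ritt \cite{Ritt} and Kolchin \cite{Kolchin1944,Kolchin1947}, \cite[p.~164]{Kolchin1973} obtained the same answer for ordinary differential fields of characteristic 0.
Effective versions and applications to differential curves are found in \cite{DJS,FL}, and Ollivier \cite{Ollivier} gave a counterexample in differential dimension two.
With several derivations the statement already fails in dimension one, since $\ff\langle\delta_1u,\delta_2u\rangle$ is not simple \cite{Kolchin1944}.
The closest earlier result to ours is due to Li and Wei, who identified the simple subfields \cite[Theorem 3.1 and its corollary]{LW}:
\begin{quote}{\it (Partial Differential L\"uroth's Theorem)}
Let $\ff$ have characteristic 0 and $m$ derivations. A differential field $\G$ with $\ff\subsetneq\G\subseteq\ff\langle u_1,\ldots,u_n\rangle$ is a simple extension of $\ff$ exactly when the differential dimension polynomial of $(u_1,\ldots,u_n)$ over $\G$ is $n\binom{t+m}{m}-\binom{t+m-s}{m}$ for some $s\in\mathbb N$.
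\end{quote}
This leaves open what $\G$ can be when the dimension polynomial has any other form.

In this paper we remove the hypothesis on the dimension polynomial.
Theorem \ref{th-main} lists all intermediate fields of differential transcendence degree one, for every $m\geq 2$ and over every ground field of characteristic 0.
In particular it describes all differential subfields of $\ff\langle u\rangle$ containing $\ff$.
The isomorphisms are defined over $\ff$, and no algebraic extension of $\G$ is taken.
We then find the isomorphisms between the fields of the list when $\ff$ is differentially closed.
Finally, we replace the criterion of Li and Wei by one that does not refer to the embedding, give a criterion for stable rationality, and settle the birational cancellation problem for the differential line.

We work with Johnson's differential module of K\"ahler differentials \cite{Johnson}, and the main object is the Hessian of an element of $\G$.
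The key step is a residue computation with pseudodifferential operators. It was suggested by the description of ideals of the Weyl algebra by linear algebra data (see \cite{BW}), but uses no result of that theory.
For the two nonlinear families we use Godbillon--Vey sequences \cite{GV} and a variant of Lie's classification of Lie algebras of vector fields on the line (compare \cite{Guillemin}).

Section 2 contains preliminaries.
In Section 3 we state the classification and prove the results on orders on which it rests.
Sections 4 and 5 complete the proof in the linear and the nonlinear cases.
Section 6 treats uniqueness, and Section 7 rationality and cancellation.

\section{Preliminaries}

All fields have characteristic 0. We fix commuting derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$ with $m\geq2$, and write $\Theta$ for the set of their monomials.
We fix a $\Delta$-field $\ff$ and a large saturated differentially closed extension $\U$ of $\ff$. The fixed field of $\mathrm{Aut}(\U/\ff)$ is $\ff$.
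Hence, for an $\ff$-space $V$, every subspace of $\U\otimes_\ff V$ stable under this group is defined over $\ff$.

\subsection{Differential modules of rank one}

Let $L$ be a $\Delta$-field, $D=L[\Delta]$ its ring of linear differential operators, and $S=\gr D=L[\xi_1,\ldots,\xi_m]$.
Let $\Omega=D^n$, let $\Omega_k$ be the set of its elements of order at most $k$, and let $\sigma(t)\in S^n$ be the principal symbol of $t\in\Omega$.
For a submodule $N$ put $N_k=N\cap\Omega_k$.
A finitely generated $D$-module is {\it small} if its graded module has Krull dimension at most $m-2$.

Let $N\subseteq\Omega$ have rank one. Since $S$ is factorial,
$$\gr N=Jf,$$
where $f\in S^n$ is homogeneous of some degree $s$, and $J$ is a homogeneous ideal whose elements have no common factor.
The module $N$ is free if and only if $J=S$, that is, $N_s\neq0$.
Put $N^*=\Hom_D(N,D)$. The {\it reflexive hull} $N^{**}$ consists of the $\alpha\in\Frac(D)\otimes_DN$ with $\chi(\alpha)\in D$ for all $\chi\in N^*$.
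It lies in $\Omega$, and its formation commutes with extension of $L$.
It is the largest submodule of $\Frac(D)\otimes_DN$ containing $N$ with small quotient \cite[Chapter 2]{Bjork}. In particular $\gr N^{**}\subseteq Sf$.

Let $K\subseteq L$ be a $\Delta$-subfield and $N_K\subseteq\Omega$ a $K[\Delta]$-submodule of rank one.
The ratio of the symbols of two nonzero elements of $N_K$ lies in $K(\xi)$. So $K$-independent symbols are $L$-independent, and
\begin{equation}\label{eq-base}
LN_K=L\otimes_KN_K,\qquad (LN_K)\cap\Omega_k=L(N_K\cap\Omega_k).
\end{equation}

Unmarked tensor products are over $L$. They are $D$-modules by the Leibniz rule, and are filtered by total order.
On $\gr(\Omega\otimes N')=S^n\otimes\gr N'$ we write $\xi$ and $\eta$ for the actions of $\Delta$ on the two factors, so that $\Delta$ acts through $\zeta=\xi+\eta$.
This is a free $L[\zeta]$-module, on a basis of $L^n\otimes\gr N'$.
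We shall often use the following fact, which is seen on leading terms.
\begin{itemize}
\item[($\star$)] If $N\subseteq\Omega$, a nonzero $q\in D$ raises the order in the factor $N$ of a nonzero element of $N\otimes N'$ by exactly $\ord q$. In particular $N\otimes N'$ is torsion-free.
\end{itemize}

A $D$-linear map $\tau$ from a rank one module $N$ as above to a filtered module has {\it degree $\leq d$} if $\tau(N_k)$ has order at most $k-s+d$ for all $k$.
This holds for large $d$, because $\gr N$ is finitely generated.

\begin{lemma}\label{lm-symbol}
Let $N'$ be a $D$-module with an exhaustive $\mathbb Z$-filtration, and let $\tau:N\to\Omega\otimes N'$ be $D$-linear of degree $\leq d$.
\begin{enumerate}
\item[1)] The graded map is $jf\mapsto j(\zeta)h$ for some $h\in S^n\otimes\gr N'$ of degree $d$. We have $h=0$ if and only if $\tau$ has degree $\leq d-1$.
\item[2)] If $\tau(N_k)\subseteq\Omega_k\otimes N'$ for all $k$, then $h$ has degree at most $s$ in $\xi$.
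In particular, a $D$-linear map $N\to\Omega^{\otimes r}$ sending each $N_k$ into $\Omega_k^{\otimes r}$ has degree $\leq rs$.
\item[3)] If $N$ is not free and $r\geq1$, a $D$-linear map $N\to\Omega^{\otimes r}\otimes N$ sending each $N_k$ into $\Omega^{\otimes r}\otimes N_k$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
As $J$ has no common factor, every homomorphism from $J$ to a free module is multiplication by an element of that module. This gives 1).
The degree of $j(\zeta)h$ in a torsion-free factor is $\deg j$ plus the degree of $h$ in that factor, which gives 2).
In 3) it shows that $h$ has degree at most $s$ in the last factor. But $\gr N$ vanishes in these degrees, so $h=0$ for every $d$.
\end{proof}

\subsection{Differentials and Hessians}

From now on $L=\ff\langle\bu\rangle$, where $\bu=(u_1,\ldots,u_n)$ are $\Delta$-indeterminates, and $L_k=\ff(\bu^{[k]})$ is generated by the derivatives of order at most $k$.
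We take $\Omega=\Omega_{L/\ff}$, which is free over $D$ on $du_1,\ldots,du_n$.
An element $a\in L$ lies in $L_k$ if and only if $da\in\Omega_k$.
For a $\Delta$-subfield $\G\supseteq\ff$, the module $\Omega_\G=\Omega_{\G/\ff}\subseteq\Omega$ has rank over $\G[\Delta]$ equal to the $\Delta$-transcendence degree of $\G/\ff$ \cite{Johnson}.

Put $T=\Omega\otimes\Omega$. The connection
$$\nabla_0:\Omega\to T,\qquad \nabla_0\Big(\sum a_{\theta,i}\,\theta du_i\Big)=\sum da_{\theta,i}\otimes\theta du_i$$
commutes with $\Delta$. For $g\in L_k$ the {\it Hessian} $\Hess(g)=\nabla_0(dg)$ is a symmetric element of $\Omega_k\otimes\Omega_k$.
For every submodule $N$, the connection $\nabla_0$ induces a $D$-linear map $N\to\Omega\otimes(\Omega/N)$.
For $M=L\Omega_\G$, the rule $dg\mapsto\Hess(g)$ $(g\in\G)$ defines a $D$-linear map $M\to T/(M\otimes M)$.

\section{The classification theorem}

Let $v$ be a $\Delta$-indeterminate over $\U$. For a left ideal $I\subseteq\ff[\Delta]$ put $\ff\langle Iv\rangle=\ff\langle q(v):q\in I\rangle$.
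A differential algebraic subgroup $A\subseteq\U^*$ defined over $\ff$ {\it normalizes} $I$ if $(\U I)a=\U I$ in $\U[\Delta]$ for all $a\in A$.
We write $\ff\langle Iv\rangle^A$ for the subfield fixed by the substitutions $v\mapsto av$, $a\in A$.

\begin{theorem}\label{th-main}
Let $\ff\subseteq\G\subseteq\ff\langle u_1,\ldots,u_n\rangle$ be a $\Delta$-field of $\Delta$-transcendence degree one over $\ff$.
Then $\G$ is $\Delta$-isomorphic over $\ff$ to one of the following fields.
\begin{enumerate}
\item[\rm(R)] $\ff\langle v\rangle$.
\item[\rm(L)] $\ff\langle Iv\rangle^A$, where $I$ is a non-principal left ideal of $\ff[\Delta]$ and $A$ normalizes $I$.
\item[\rm(W)] $\displaystyle\ff\Big\langle\frac{\partial_2v}{\partial_1v},\ldots,\frac{\partial_rv}{\partial_1v}\Big\rangle$, where $3\leq r\leq m$.
\item[\rm(S)] $\displaystyle\ff\Big\langle\frac{\partial_2v}{\partial_1v},\ldots,\frac{\partial_rv}{\partial_1v},\ \frac{\partial_1^3v}{\partial_1v}-\frac32\Big(\frac{\partial_1^2v}{\partial_1v}\Big)^2\Big\rangle$, where $2\leq r\leq m$.
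\end{enumerate}
Here $\partial_1,\ldots,\partial_r$ are commuting, $\ff$-linearly independent elements of $\ff\delta_1\oplus\cdots\oplus\ff\delta_m$.
\end{theorem}

The generators of (W) are the slopes of the level hypersurfaces of $v$ in the directions $\partial_j$, so (W) is the function field of a space of codimension one foliations.
The Schwarzian derivative in (S) adds a transverse projective structure.

\begin{example}
Let $m=2$. Kolchin's field $\ff\langle\delta_1v,\delta_2v\rangle$ has type {\rm(L)} with $A=1$.
It is isomorphic to $\ff\langle\delta_iu_1/u_1+\delta_iu_2:i=1,2\rangle$, with $v$ corresponding to $\log u_1+u_2$.
This is why formal power series appear in the proof.
\end{example}

Until the end of Section 5, $\G$ is as in the theorem, and
$$M=L\Omega_\G,\qquad\gr M=Jf,\qquad s=\deg f,\qquad P_\G=\Omega_\G^{**},\qquad P=M^{**}=LP_\G.$$
The dimension polynomial of $\bu$ over $\G$ is $\dim\Omega_t-\dim M_t$ for large $t$.
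If $M$ is free, it equals $n\binom{t+m}{m}-\binom{t+m-s}{m}$, and $\G$ has type (R) by the theorem of Li and Wei.
{\it We assume from now on that $M$ is not free.}

\subsection{The filtration by order}

\begin{lemma}\label{lm-filtration}
For every $k$, the space $M_k$ is spanned by the $dg$ with $g\in\G\cap L_k$.
\end{lemma}
\begin{proof}
Choose a copy $L'$ of $L$ over $\G$ which is algebraically independent from $L$ over $\G$.
Let $R=LL'$, and let $z$ be the copy of $\bu^{[k]}$.
In $\Omega_{R/\ff}$ we have $R\Omega\cap R\Omega_{L'/\ff}=R\Omega_\G$.
By (\ref{eq-base}) applied in $L'$, the span of $dz$ meets $R\Omega_\G$ in $R(\Omega_\G\cap\Omega_k)$.
Hence it has this same intersection with $R\Omega$ and with $R\Omega_k$.
So $z$ has the same transcendence degree $\dim\Omega_k-\dim M_k$ over each of $L$, $L_k$ and $\G$.

The locus of $z$ over $L^{\rm alg}$ is therefore defined over both $L_k^{\rm alg}$ and $\G^{\rm alg}$, hence over their intersection $K$.
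It follows that $K/\ff$ has transcendence degree at least $\dim M_k$.
For $a\in K$ we have $da\in\G^{\rm alg}(\Omega_\G\cap\Omega_k)$ by (\ref{eq-base}). The same then holds for the conjugates of $a$ over $\G$.
So the minimal polynomial of $a$ over $\G$ has its coefficients in $L_k$, and $K$ is algebraic over $\G\cap L_k$.
\end{proof}

\subsection{A residue computation}

Fix $g_0\in\G\setminus\ff$, and in this subsection let $k$ be its order.
After renumbering the $u_i$ and changing $\Delta$ by an element of $\mathrm{GL}_m(\mathbb Q)$, we may assume that
$$\varphi:=\partial g_0/\partial(\delta_1^ku_1)\neq0.$$
A bar will denote the first coordinate of a vector. Thus $\xi_1^s$ occurs in $\bar f$.

\begin{prop}\label{pr-residue}
We have $d\varphi\in P+\Omega_s$.
\end{prop}
\begin{proof}
{\it Step 1: a generator of $M$.}
Let $D'=L[\delta_2,\ldots,\delta_m]$ and $D''=L[\delta_3,\ldots,\delta_m]$.
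Let $C$ be the $D'$-module of all $t\in\Omega$ with $\deg_{\delta_1}\bar t<s$.
Since $S^n=Sf\oplus\gr C$, we have $M\cap C=0$, and $\Omega/(M+C)$ grows no faster than $S/J$, hence more slowly than $D'$.
So there are a nonzero $q\in D'$ and $p_0\in M$ with $p_0\in q\delta_1^sdu_1+C$.
As $f$ divides $\sigma(p_0)$, this symbol is a scalar multiple of $\sigma(q)f$. In particular $\sigma(q)\in J$.
After a linear change of $\delta_2,\ldots,\delta_m$, a pure power of $\xi_2$ occurs in $\sigma(q)$.

Let $\E$ be the ring of pseudodifferential operators
$$e=\sum_{a,b\in\mathbb Z}e_{ab}\,\delta_1^a\delta_2^b,\qquad e_{ab}\in D'',$$
in whose nonzero terms $a$ and $a+b+\ord e_{ab}$ are bounded above. The maximum of the latter is the order of $e$.
Write $e=e_++e_-$ for the splitting into $a\geq0$ and $a<0$, and $e=e^++e^-$ for the splitting into $b\geq0$ and $b<0$.
Then $\E_+$ and $\E^+$ are subrings with intersection $D$.
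Order the pairs $(a,b)$ by $a+b$ and then by $a$, and let $\nu(e)$ be the largest pair with $e_{ab}\neq0$. We have $\nu(ee')=\nu(e)+\nu(e')$.

The operator $q$ is invertible in $\E_+$. The vector $\Phi=q^{-1}p_0\in\E_+^n$ has order $s$, and $\bar\Phi$ is monic of degree $s$ in $\delta_1$.
Every $t\in\E_+^n$ is uniquely $e\Phi+r$ with $e\in\E_+$ and $\deg_{\delta_1}\bar r<s$, and then $\ord r\leq\ord t$.
For $t\in M$ this division takes place over $\Frac(D')$. Clearing denominators and using $M\cap C=0$ gives $r=0$. So $\E_+M=\E_+\Phi$.

{\it Step 2: remainders of the Hessian.}
Let $N'=\E_+^n/\E_+\Phi$, filtered by order. The element $\sigma(q)$ acts invertibly on $\gr N'$.
Apply Lemma \ref{lm-symbol} to the map $M\to\Omega\otimes N'$ induced by $\nabla_0$.
By Lemma \ref{lm-filtration}, the image of $M_i$ has order at most $i$ in each factor.
So $h$ has degree at most $s$ in the first factor. Taking $j=\sigma(q)$, we see that the same holds in the second factor.
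The map therefore has degree $\leq2s$.
For $\ord\theta\leq k$, put $t_\theta=d(\partial g_0/\partial(\theta u_1))$ and let $r_\theta$ be its remainder modulo $\Phi$. We obtain
\begin{equation}\label{eq-rem}
\ord r_\theta\leq k+s-\ord\theta,\qquad\nu(\bar r_\theta)<(k+s-\ord\theta,\,0).
\end{equation}
The second inequality is strict because $\deg_{\delta_1}\bar r_\theta<s$.

{\it Step 3: test operators.}
Let $\Psi=\bar\Phi^{-1}\E_+$, the set of $\psi\in\E$ with $\bar p\psi\in\E_+$ for all $p\in M$.
For $\alpha\in\mathbb N^2$ put
$$\psi_\alpha=\bar\Phi^{-1}\big(\bar\Phi\,\delta_1^{\alpha_1-s}\delta_2^{\alpha_2}\big)_+\in\Psi.$$
This operator has order $\alpha_1+\alpha_2-s$, and differs from $\delta_1^{\alpha_1-s}\delta_2^{\alpha_2}$ by terms with $a\leq-s-1$. Hence
\begin{equation}\label{eq-psi}
\nu(\psi_\alpha)=\alpha-(s,0),\qquad\nu(\psi_\alpha^-)\leq(-s-1,-1).
\end{equation}
For $t\in\E_+^n$ let $y_\psi(t)\in D''$ be the coefficient of $\delta_1^{-1}\delta_2^{-1}$ in $\bar t\psi$.
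It is right $D''$-linear in $\psi\in\Psi$, and it vanishes if $t\in\E_+\Phi$ or $\psi\in\E^+$. Put $y_\alpha=y_{\psi_\alpha}$.

Let $p=dg_0$. Since $\varphi\neq0$, the operator $\bar p$ is invertible in $\E^+$.
For $\chi\in M^*$ put $\psi_\chi=\bar p^{-1}\chi(p)\in\E^+$.
As $M$ has rank one, $\chi(t)=\bar t\psi_\chi$ for all $t\in\Omega\cap\Frac(D)M$. In particular $\psi_\chi\in\Psi$.
The terms of $\psi_\chi$ with $a\geq-s$ are finite in number, and we can remove them by subtracting right $D''$-multiples of the $\psi_\beta$.
An element of $\Psi$ without such terms is zero. So
\begin{equation}\label{eq-expand}
\psi_\chi=\sum_\beta\psi_\beta q_\beta\quad(q_\beta\in D''),\qquad\text{and}\qquad\sum_\beta y_\beta(t)q_\beta=0\ \text{ for all }t\in\Omega.
\end{equation}

{\it Step 4: $y_\alpha(d\varphi)=0$ for all $\alpha$.}
Let $\xi''$ and $\eta''$ denote the variables with indices $3,\ldots,m$. We define
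$$\rho:\E\otimes\E\to L[\zeta_1,\zeta_2,\xi'',\eta''].$$
Write the coefficients on the left, and replace $\delta$ by $\xi$ in the first factor and by $\eta$ in the second.
For $i=1,2$ substitute $\xi_i=\zeta_i-\eta_i$, expand in powers of $\zeta_i/\eta_i$, and take the coefficient of $\eta_i^{-1}$.
In each of these two variables the rule is
$$\xi^a\eta^b\longmapsto(-1)^{b+1}\binom{a}{a+b+1}\zeta^{a+b+1}.$$
The result is zero if $a+b+1<0$, so only finite sums occur. It is also zero if $a,b\geq0$. It equals $\zeta^a$ if $a\geq0$ and $b=-1$, and it changes sign when $a$ and $b$ are exchanged.
The two signs cancel, so exchanging the factors of $\E\otimes\E$ only exchanges $\xi''$ and $\eta''$.
The target of $\rho$ is a free $D$-module on the monomials in $\eta''$, and $\rho$ is $D$-linear.
If we define $\nu$ on the target by the exponents of $\zeta_1,\zeta_2$, then $\nu(\rho(e\otimes e'))\leq\nu(e)+\nu(e')+(1,1)$.

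Suppose that $\alpha$ is the least pair with $Y:=y_\alpha(d\varphi)\neq0$, and put $\psi=\psi_\alpha$.
The $D$-linear map $t\otimes t'\mapsto\rho(\bar t\psi\otimes\bar t'\psi)$ kills $M\otimes M$.
Composed with the Hessian, it gives a $D$-linear map $\tau$ from $M$ to a free module.
By symmetry $\tau(p)=X+X'$, where $X'$ is $X$ with $\xi''$ and $\eta''$ exchanged, and
$$X=\sum_{\ord\theta\leq k}\rho\big((\theta\psi)_+^+\otimes(\bar t_\theta\psi)_-^-\big)+\sum_{\ord\theta\leq k}\rho\big((\theta\psi)_+^-\otimes(\bar t_\theta\psi)_-^+\big).$$
Put $\mu=(k,0)+\nu(\psi)$.
The first sum has $\nu\leq\mu$. Only $\theta=\delta_1^k$ contributes to its coefficient of $\zeta^\mu$, and this coefficient is $Y(\eta'')$.
In the second sum, $(\theta\psi)^-=(\theta\psi^-)^-$ and $(\bar t_\theta\psi)_-=(\bar r_\theta\psi)_-$. By (\ref{eq-rem}) and (\ref{eq-psi}), each of its terms has
$$\nu<(\ord\theta-s-1,-1)+(k+s-\ord\theta,0)+\nu(\psi)+(1,1)=\mu.$$
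So $\tau(p)$ has leading term $(Y(\xi'')+Y(\eta''))\zeta^\mu$, which is not zero, as one sees by putting $\xi''=\eta''$.
Some coordinate $\chi\in M^*$ of $\tau$ thus has $\nu(\chi(p))=\mu$, that is, $\nu(\psi_\chi)=\nu(\psi_\alpha)$.
Then $\alpha$ is the largest index occurring in (\ref{eq-expand}). Taking $t=d\varphi$ there gives $Yq_\alpha=0$, a contradiction.

{\it Step 5: conclusion.}
Write $d\varphi=e\Phi+r$. By (\ref{eq-rem}), $\ord r\leq s$.
The terms of $\bar r^+\psi_\alpha$ with $b<0$ have $a\leq-2$, so $y_\alpha(r^+)=0$. Hence $y_\alpha(r^-)=0$ for all $\alpha$.
If $\bar r^-\neq0$ and $\nu(\bar r^-)=(a,b)$, then $\alpha=(s-1-a,-1-b)$ gives $\nu(\bar r^-\psi_\alpha)=(-1,-1)$, which is impossible.
So $e\bar\Phi\in D$, and $e\Phi=(e\bar\Phi)\bar p^{-1}p$ has its coordinates in $\E_+\cap\E^+=D$.
Thus $e\Phi\in\Omega\cap\Frac(D)M$.
For $\chi\in M^*$ we likewise have $\chi(e\Phi)=e\bar\Phi\psi_\chi\in\E_+\cap\E^+$.
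Therefore $e\Phi\in P$ and $r\in\Omega_s$.
\end{proof}

\section{The linear case}

If $P$ is not free, Proposition \ref{pr-residue} shows that the next result applies with $N=P$.

\begin{prop}\label{pr-linear}
Let $\Omega_\G\subseteq N_\G\subseteq P_\G$ be a $\G[\Delta]$-module and $N=LN_\G$.
Suppose that $N_s=0$ and $d\varphi\in N+\Omega_s$. Then $\G\cong\ff\langle Iv\rangle^A$ has type {\rm(L)}.
If $N=M$, we can take $A$ finite.
\end{prop}
\begin{proof}
Write $\gr N=J'f$, so that $J\subseteq J'\subseteq(\xi)$.

{\it Step 1: the Hessian map $M\to T/(N\otimes N)$ has degree $\leq2s$.}
Suppose it has degree $\leq d$, with $d>2s$.
For $g\in\G$ of order $i$, represent $\Hess(g)$ by a symmetric tensor of order at most $i-s+d$, and let $H_g\in S^n\otimes S^n$ be its part of that degree.
Write $\sigma(dg)=j_gf$.
By Lemmas \ref{lm-symbol} and \ref{lm-filtration}, there is $h\in S^n\otimes(S^n/J'f)$, of degree $d$ and of degree at most $s$ in $\xi$, such that
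$$H_g\equiv j_g(\zeta)h\bmod S^n\otimes J'f,\qquad H_g\equiv j_g(\zeta)h'\bmod J'f\otimes S^n.$$
Here $h'$ is $h$ with the factors exchanged.
In $(S^n/Sf)\otimes(S^n/J'f)$ we get $J(\zeta)(h-h')=0$.
No nonzero element of $S^n/Sf$ is killed by $J$, so looking at the top degree in $\xi$ shows that $h=h'$ in this quotient.
All terms of $h'$ have degree at least $d-s>s$ in $\xi$, so both images vanish.
Thus $h=f\otimes c$ with $c\in\gr_{d-s}(\Omega/N)$.
Take $g=g_0$, of order $k$, and compare the coefficients of $\delta_1^kdu_1$ in the first factor. We find that $\varphi c$ is the class of $d\varphi$, which is zero.
So $h=0$, every $H_g$ lies in $J'f\otimes J'f$, and the map has degree $\leq d-1$.

{\it Step 2: $\Hess(g)\in(N\otimes N)\oplus T^\flat$ for $g\in\G$.}
Here $T^\flat$ is the $D$-submodule of $T$ generated by the tensors of total order at most $2s$.
If we identify $T$ with $L[\zeta,\eta]^{n\times n}$, it consists of the elements of degree at most $2s$ in $\eta$. It is a free $D$-module.

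The polynomial $\bar f(\zeta-\eta)\bar f(\eta)$ is homogeneous of degree $2s$ and contains $\eta_1^{2s}$.
So each $t\in\gr T$ is uniquely $a\cdot(f\otimes f)+r$, where $a\in L[\zeta,\eta]$ and the $(1,1)$ entry of $r$ has degree less than $2s$ in $\eta_1$.
We have $t\in\gr T^\flat$ if and only if $a\in L[\zeta]$ and $r\in\gr T^\flat$.
We have $t\in\gr(N\otimes N)$ if and only if $r=0$ and $a\in J'(\xi)J'(\eta)$, and then $a|_{\eta=0}=0$.
These two graded modules thus meet in zero. So the sum $(N\otimes N)+T^\flat$ is direct, and its graded module is their sum. Consider the $L[\zeta]$-linear map
$$\lambda(t)=\big(r\bmod\gr T^\flat,\ \ (a-a|_{\eta=0})\bmod J'(\eta)\big).$$
It kills both graded modules, and takes values in a free graded $L[\zeta]$-module generated in degrees greater than $2s$.
Conversely, let $t$ be symmetric with $\lambda(t)=0$. By uniqueness $a$ is symmetric, so $a-a|_{\eta=0}$ lies in both ideals $(J'(\xi))$ and $(J'(\eta))$, hence in their product.
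Then $t$ lies in the sum of the two graded modules.

Suppose the Hessian map $M\to T/(N\otimes N+T^\flat)$ has degree $\leq d$, with $d\leq2s$.
Its graded map, followed by $\lambda$, is $jf\mapsto j(\zeta)h$ with $h$ of degree $d$, so $h=0$.
As Hessians are symmetric, the map has degree $\leq d-1$. By Step 1 and descending induction, it is zero.

{\it Step 3: a flat connection on $N$.}
The component in $T^\flat$ defines a $D$-linear map $B:M\to T^\flat$, with symmetric values and of degree $\leq2s$.
Let $g\in\G\cap L_i$. The image of $B(dg)$ in $\Omega\otimes(\Omega/\Omega_i)$ has order less than $s$ in the first factor.
It also lies in $N\otimes(\Omega/\Omega_i)$, because $\Hess(g)\in\Omega\otimes\Omega_i$. So it is zero.
Since $T^\flat$ is free, $B$ extends to $N\subseteq M^{**}$. By ($\star$) the extension is symmetric and $B(N_i)\subseteq\Omega\otimes\Omega_i$.

Put $\nabla=\nabla_0-B$. The $D$-linear map $N\to\Omega\otimes(\Omega/N)$ which it induces vanishes on $M$, hence on $N$ by ($\star$).
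So $\nabla$ is a connection on $N$ which commutes with $\Delta$ and preserves each $N_i$.
Its curvature is a $D$-linear map $N\to\Omega\otimes\Omega\otimes N$, and is zero by Lemma \ref{lm-symbol}(3).

{\it Step 4: linear coordinates.}
Choose $i_0$ such that $\gr N$ is generated in degrees at most $i_0$, and a basis of $N_{i_0}$ adapted to the filtration.
This basis and its connection matrix involve only $\bu^{[e]}$ for some $e\geq i_0$. Choose a value $z$ of $\bu^{[e]}$, with coordinates in $\ff$, at which they are regular.
The ring
$$\mathcal O=\ff[[\bu^{[e]}-z]]\,[\theta u_j:\ord\theta>e]$$
is a $\Delta$-domain whose fraction field $\hat L$ contains $L$.
We extend $\Omega$, $N$ and $\nabla$ to $\hat L$, defining $d$ by partial derivatives. Let
$$V=\{h\in\mathcal O:\ dh\in\hat LN,\ \nabla dh=0\}.$$
This is an $\ff[\Delta]$-module containing $\ff$.
By the formal Frobenius theorem, $\hat LN_{i_0}$ has an adapted basis of horizontal sections with coefficients in $\ff[[\bu^{[e]}-z]]$.
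A horizontal section $p$ is closed, since $\nabla_0p=B(p)$ is symmetric, so these sections are exact.
Horizontal sections which are independent over $\ff$ are independent over $\hat L$.
Applying $\Theta$, we conclude that $d$ induces a filtered isomorphism $\hat L\otimes_\ff(V/\ff)\to\hat LN$.

The tensor of $r$th partial derivatives defines an $\ff[\Delta]$-linear map on $V/\ff$, hence an $\hat L[\Delta]$-linear map on $\hat LN$.
By Lemma \ref{lm-symbol}(2) it has degree $\leq rs$.
So for $h\in V$ of order $i$, the derivative of $h$ with respect to variables of orders $i_1,\ldots,i_r$ vanishes if $\sum(i_l-s)>i-s$.
Thus $h$ is a polynomial in the variables of order greater than $s$ over $K=\Frac\ff[[\bu^{[s]}-z]]$. It is linear in those of order $i$, with coefficients in $K$.
An adapted basis $(h_j)$ of $V/\ff$, lifted to $V$, can therefore be completed by a set $w$ of these variables to a triangular coordinate system over $K$.
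Hence $L\subseteq K((h_j),w)$.
For $g\in\G$, the form $dg$ is a combination of the $dh_j$. So in these coordinates $g$ does not depend on $w$ or on $\bu^{[s]}$. We obtain
$$\G\subseteq E:=\ff(V),\qquad\Omega_{E/\ff}=E\otimes_\ff(V/\ff)=E\otimes_\G N_\G.$$

{\it Step 5: conjugates of $V$ over $\G$ are affine in $V$.}
Let $R$ be the residue field of $E\otimes_\G E$ at a minimal prime. It is a $\Delta$-field generated by $E$ and a copy $E'=\ff(V')$.
Let $\pi$ be the quotient map of $\Omega_{R/\ff}$ by its $R[\Delta]$-torsion.
It identifies both $R\Omega_{E/\ff}$ and $R\Omega_{E'/\ff}$ with $N_R=R\otimes_\G N_\G$, with the same filtration.
For $h'\in V'$ write $\pi(dh')=\sum a_j\,dh_j$.
The map $h'\mapsto\sum\pi(da_j)\otimes dh_j$ is $\ff[\Delta]$-linear, so it extends to an $R[\Delta]$-linear map $N_R\to N_R\otimes_RN_R$.
This map is zero by Lemma \ref{lm-symbol}(3).
So the $a_j$ and $h'-\sum a_jh_j$ lie in the $\Delta$-field $R_0=\ker(\pi d)$, over which the $h_j$ are algebraically independent.

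Let $\Gamma$ be the group of order-preserving $\U[\Delta]$-automorphisms of $\U\otimes_\ff V$ which fix $1$ and whose extensions to $\U(V)$ fix $\G$ pointwise.
After embedding $R_0$ in $\U$, the isomorphism $E\to E'$ is induced by an element of $\Gamma$.
An element $a\in E$ fixed by $\Gamma$ thus satisfies $a\otimes1=1\otimes a$ modulo every minimal prime of the reduced ring $E\otimes_\G E$. Hence $\G=E^\Gamma$.

{\it Step 6: the group $\Gamma$.}
Each $\gamma\in\Gamma$ acts on the rank one module $\gr(\U\otimes_\ff V/\ff)$ by a scalar $a(\gamma)\in\U^*$.
If $a(\gamma)=1$, then $\gamma-1$ kills the elements of least order in $\U\otimes_\ff V/\ff$, hence the whole module.
So $\ker a$ consists of translations.
The rational invariants of a group of translations are generated by its affine invariants.
These form a $\Gamma$-stable module $\U\otimes_\ff V_1$, defined over $\ff$. Thus $\G=\ff(V_1)^A$, where $A=a(\Gamma)$.
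Since $\hat L\,dV_1$ lies between $\hat LM$ and $\hat LN$, the module $V_1/\ff$ is not free.

We claim that $V_1=\ff\oplus V_2$ for an $\ff[\Delta]$-module $V_2$ such that $\U\otimes_\ff V_2$ is $A$-stable.
Suppose first that some $a(\gamma)\neq1$. The generalized eigenspace of $\gamma$ for $a(\gamma)$ is a $\Delta$-stable complement of $\U$.
Since $A$ is commutative, it is $A$-stable and independent of $\gamma$, hence defined over $\ff$.
Suppose next that $A=1$. Then $V_1\subseteq\G$, so $V_1\subseteq\ff\{\bu\}[1/b]$ for some $b\neq0$.
Make $\ff((t_1))\cdots((t_m))$ a $\Delta$-field by $\delta_it_i=t_i$ and $\delta_it_j=0$ for $i\neq j$.
Substitute for the $u_j$ general polynomials of large degree in $\mathbb Q[t]$, so that $b$ does not vanish, and take the constant term.
This is an $\ff[\Delta]$-linear retraction $V_1\to\ff$, and the claim follows.

Choose a nonzero homomorphism $\chi:V_2\to\ff[\Delta]$ that raises the order as little as possible, and let $I$ be its image.
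By (\ref{eq-base}) for right modules, $\chi$ is still minimal over $\U$.
The homomorphism $h\mapsto\chi(\gamma h)-\chi(h)a(\gamma)$ raises the order less than $\chi$ does, so it is zero.
Hence $h\mapsto\chi(h)(v)$ identifies $\ff(V_1)$ with $\ff\langle Iv\rangle$, and $\gamma$ with $v\mapsto a(\gamma)v$.
Replacing $A$ by its Kolchin closure, which is defined over $\ff$, we get type (L).
If $N=M$, then $E$ is algebraic over $\G$, and $A$ is finite.
\end{proof}

\section{The nonlinear cases}

It remains to treat the case where $P$ is free and $M\neq P$.
By (\ref{eq-base}), $P_\G=\G[\Delta]\omega$ for a form $\omega$ of order $s$.
Let $\ell\in L$ be such that $\delta_1^sdu_1$ has coefficient $1$ in $\ell\omega$.

\begin{lemma}\label{lm-omega}
The form $\ell\omega$ has its coefficients in $L_s$. There is $c\in P_\G$ with
$$d\omega=\omega\wedge c,\qquad c\equiv d\ell/\ell\bmod\Omega_s,\qquad d\varphi/\varphi\equiv-c\bmod M+\Omega_s.$$
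\end{lemma}
\begin{proof}
Write $dg_0=q\omega$ with $q=\sum q_\theta\theta\in\G[\Delta]$. Then $\varphi\ell\in\G$, and
\begin{equation}\label{eq-d}
q\cdot d\omega=-\sum dq_\theta\wedge\theta\omega\in\textstyle\bigwedge^2_\G P_\G.
\end{equation}
The $\G[\Delta]$-module $T/(P_\G\otimes_\G P_\G)$ is an iterated extension of $(\Omega/P)\otimes\Omega$, $P\otimes(\Omega/P)$ and $(L/\G)\otimes_\G P_\G\otimes_\G P_\G$.
It is torsion-free by ($\star$), so $d\omega\in\bigwedge^2_\G P_\G$.

We have $q\cdot\nabla_0\omega\equiv\Hess(g_0)$ modulo $\Omega\otimes P$. By ($\star$), $\nabla_0\omega\in\Omega_s\otimes\Omega+\Omega\otimes P$.
So the derivative of $\omega$ with respect to a variable of order greater than $s$ lies in $P_s=L\omega$. This proves the first assertion, and gives
$$d\omega\equiv\omega\wedge d\ell/\ell\bmod\textstyle\bigwedge^2\Omega_s.$$
Modulo $\omega$, the spaces $P$ and $\Omega_s$ meet in zero. Hence $d\omega=\omega\wedge c$ with $c\in P_\G$, and the congruences follow.
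\end{proof}

Let $Q=P_\G/\Omega_\G$, a nonzero small module, and let $c_0,c_1\in Q$ be the classes of $\omega$ and $c$.
The exterior derivative induces a $\G$-linear map $d:Q\to\bigwedge^2Q$ which commutes with $\Delta$.
Call $\G$ {\it exceptional} if $dc_1\notin\G\,c_0\wedge c_1$. This does not depend on the choice of $\omega$ and $c$.

\begin{lemma}\label{lm-nonexc}
If $\G$ is not exceptional, it has type {\rm(L)}.
\end{lemma}
\begin{proof}
We may change $c$ by any element of $\G\omega$. If $dc_0=0$, we can thus make $c_1=0$.
Otherwise we can make $dc_1=0$, and then $d$ vanishes on $\G[\Delta]c_1$.
In both cases $N_\G=\Omega_\G+\G[\Delta]c$ does not contain $\omega$.
By Lemma \ref{lm-omega}, Proposition \ref{pr-linear} applies.
\end{proof}

Suppose now that $\G$ is exceptional.
We can extend $c_0,c_1$ to a {\it Godbillon--Vey sequence} in $Q$, which means that $\gamma=\sum c_it^i/i!$ satisfies $d\gamma=\gamma\wedge\partial_t\gamma$.
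Indeed, if the error in this equation is $\beta t^i+\cdots$ with $i\geq1$, then $d^2=0$ gives $c_0\wedge\beta=0$, and a choice of $c_{i+1}$ removes $\beta$.
As $dc_1=c_0\wedge c_2$, the elements $c_0,c_1,c_2$ are linearly independent. Put
$$\Lambda=\Big\{\partial\in\bigoplus_j\G\delta_j:\ \partial c_0\in\G c_0+\G c_1\Big\},\qquad r=\dim\Lambda.$$
Renumber $\Delta$ so that $\delta_{r+1},\ldots,\delta_m$ span a complement of $\Lambda$, and let $\Theta''$ be the set of their monomials.

\begin{lemma}\label{lm-lie}
For every Godbillon--Vey sequence, one of the following holds.
\begin{enumerate}
\item[1)] The $\theta c_i$ with $\theta\in\Theta''$ and $i\geq0$ form a basis of $Q$.
\item[2)] The $\theta c_i$ with $\theta\in\Theta''$ and $i\leq2$ form a basis of $Q$, and $c_3\in\G c_0+\G c_1+\G c_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
To a linear form $y:Q\to\G$ attach the series $\sum y(\delta^\alpha c_i)x^\alpha t^i/(\alpha!\,i!)\in\G[[x_1,\ldots,x_m,t]]$.
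This identifies the dual of $Q$ with a space $\mathfrak g$ of series.
By the equation for $\gamma$ and its derivatives, $\mathfrak g$ is closed under $[a,b]=a\,\partial_tb-b\,\partial_ta$.
Since $y\delta_j-\delta_jy$ is again linear, $\mathfrak g$ is stable under $\partial/\partial x_j-\delta_j$, where $\delta_j$ acts on the coefficients.
So the span $\mathfrak h\subseteq\G[x,t]$ of the lowest homogeneous parts of elements of $\mathfrak g$ is a Lie algebra stable under all $\partial/\partial x_j$.
It contains $1$, so it is stable under $\partial_t$.

Since $c_0,c_1$ are independent, some $e\in\mathfrak g$ has lowest part $t'=t+\sum b_jx_j$.
The linear forms in $\mathfrak h$ are $\G t'\oplus U$, where $U$ is the space of linear forms in $x$ vanishing on $\Lambda$.
A form of degree $i$ in $\mathfrak h$ has all its derivatives of order $i-1$ in this space, so $\mathfrak h\subseteq\G[U][t']$.
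The operator $\mathrm{ad}\,t'$ acts on $\G[x]t'^i$ by $i-1$. Hence $\mathfrak h=\bigoplus U_it'^i$ with $U_i\subseteq\G[U]$.

The restriction of $\mathfrak g$ to $x=0$ is a Lie homomorphism.
If its image contains a series of order exactly $i$, then $i-1$ is an eigenvalue of $\mathrm{ad}\,e$ on $\mathfrak g$ modulo $(x,t)^{i+1}$.
Then $U_i\neq0$, and so $1\in U_i$. Since $c_0,c_1,c_2$ are independent, this applies to $i=2$.
For $a,b\in\G[x]$ we have $[a,t'^2]=2at'$, $[at',t'^2]=at'^2$ and $[a,bt']=ab$. Therefore $U_0=U_1=U_2=\G[U]$.
If $U_i\neq0$ for some $i\geq3$, then $t'^3\in\mathfrak h$. In that case $[at',t'^3]=2at'^3$ and $[at'^i,t'^2]=(2-i)at'^{i+1}$ give $U_i=\G[U]$ for all $i$.
Otherwise the image of $\mathfrak g$ has no nonzero series of order at least 3, so $c_3$ is a combination of $c_0,c_1,c_2$.

Putting $x_1=\cdots=x_r=0$ now maps $\mathfrak h$ isomorphically onto $\G[x_{r+1},\ldots,x_m,t]$, or onto its part of degree at most 2 in $t$.
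The lemma follows by duality, degree by degree.
\end{proof}

\begin{prop}\label{pr-exc}
An exceptional field has type {\rm(W)} or {\rm(S)}.
\end{prop}
\begin{proof}
The space $\Lambda$ has a basis $\partial_j=\delta_j+\sum_{l>r}a_{jl}\delta_l$ $(j\leq r)$ with $a_{jl}\in\G$. Since $Q$ is small, $r\geq2$.
If all $\partial_jc_0$ were in $\G c_0$, then $Q=\G[\Delta]c_0$ would be spanned by $\Theta''c_0$, contrary to Lemma \ref{lm-lie}.
So we may assume $\partial_1c_0\notin\G c_0$. We denote $\partial_1$ by a prime.
After multiplying $\omega$ by an element of $\G$, dividing $\ell$ by it, and adjusting $c$, we have $c=\omega'+e$ with $e\in\Omega_\G$.
From $d^2\omega=0$ we get $\omega\wedge dc=0$, that is,
$$\omega\wedge\Big(\omega'\wedge e+\sum_{l>r}da_{1l}\wedge\delta_l\omega+de\Big)=0.$$
The forms $\omega,\omega',\delta_{r+1}\omega,\ldots,\delta_m\omega$ are independent modulo $\Omega_\G$.
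Hence $e=0$, $a_{1l}\in\ff$ and $d\omega=\omega\wedge\omega'$.
Now $\partial_1$ commutes with $d$, so the classes of the $\partial_1^i\omega$ form a Godbillon--Vey sequence. We apply Lemma \ref{lm-lie} to this sequence.

For $2\leq j\leq r$ there are $p_j,q_j\in\G$ with $\omega_j:=\partial_j\omega-p_j\omega'+q_j\omega\in\Omega_\G$.
Write $[\partial_j,\partial_1]=\sum_{l>r}b_{jl}\delta_l$. Differentiation gives
$$d\omega_j=(\omega_j-dp_j)\wedge\omega'+(dq_j-\omega_j')\wedge\omega+(p_j'-q_j)\,\omega\wedge\omega'+\sum_{l>r}(da_{jl}+b_{jl}\omega)\wedge\delta_l\omega.$$
This form lies in $\bigwedge^2\Omega_\G$. So $a_{jl}\in\ff$, $[\partial_j,\partial_1]=0$, and
\begin{equation}\label{eq-dp}
dp_j=X_j\omega,\qquad X_j=\partial_j-p_j\partial_1+p_j'.
\end{equation}
The relation $[X_i,X_j]\omega\in\Omega_\G$ gives in the same way $[\partial_i,\partial_j]=0$ and
\begin{equation}\label{eq-frob}
\partial_ip_j-\partial_jp_i=p_ip_j'-p_jp_i'.
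\end{equation}

In case 2) of Lemma \ref{lm-lie} there are also $a,b,g\in\G$ with $\kappa:=\omega'''+a\omega''+2g\omega'+b\omega\in\Omega_\G$. Here
$$d\kappa=2(dg-\kappa)\wedge\omega'+(db-\kappa')\wedge\omega+(da-a\omega'-a'\omega)\wedge\omega''+2(b-g')\,\omega\wedge\omega'.$$
Hence $a=0$, $b=g'$, and
\begin{equation}\label{eq-dg}
dg=Y\omega,\qquad Y=\partial_1^3+2g\partial_1+g'.
\end{equation}
We have $(X_j-3p_j')Y-YX_j=2\epsilon\,\partial_1+\epsilon'$, where $\epsilon=\partial_jg-p_jg'-2p_j'g-p_j'''$.
This operator sends $\omega$ into $\Omega_\G$, so
\begin{equation}\label{eq-kdv}
\partial_jg=p_jg'+2p_j'g+p_j'''.
\end{equation}

In what follows, omit $g$ in case 1). Let $\Sigma$ be the family
$$\theta\,\partial_1^{\beta_1}\cdots\partial_j^{\beta_j}p_j\quad(2\leq j\leq r),\qquad\theta\,\partial_1^{\beta_1}g,\qquad\text{with }\theta\in\Theta'',\ \beta_i\geq0.$$
Equations (\ref{eq-frob}) and (\ref{eq-kdv}) express every $\partial$-derivative of the $p_j$ and $g$ as a polynomial in members of $\Sigma$ with $\theta=1$, by induction on the number of factors $\partial_2,\ldots,\partial_r$.
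Applying $\Theta''$, we express every $\Delta$-derivative as a polynomial in $\Sigma$ over $\ff$, by formulas that depend only on the $\partial_j$.

Use the symbols of $\partial_1,\ldots,\partial_r,\delta_{r+1},\ldots,\delta_m$ as variables, with those of $\partial_2,\ldots,\partial_r$ dominant.
By (\ref{eq-dp}) and (\ref{eq-dg}), the symbols of $d\Sigma$, divided by $\sigma(\omega)$, have leading monomials corresponding to $\theta\partial_1^{\beta_1}\cdots\partial_j^{\beta_j+1}$ and $\theta\partial_1^{\beta_1+3}$.
These are distinct, so $\Sigma$ is algebraically independent.
The generators displayed in (W) and (S) also satisfy (\ref{eq-dp})--(\ref{eq-kdv}), with $\omega=dv/\partial_1v$.
The same argument applies to them. So $\ff(\Sigma)$ is $\Delta$-isomorphic to the field in (W) in case 1), and to the field in (S) in case 2).

The missing leading monomials are exactly those of the basis in Lemma \ref{lm-lie}.
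So $d\Sigma$ spans $\Omega_\G$, and $\G$ is algebraic over $\ff(\Sigma)$.
In case 1) we have $r\geq3$, since otherwise $M=D\,dp_2$ would be free.

Finally, by Lemma \ref{lm-omega} and (\ref{eq-dp}), the differentials of $\ell,\ell p_2,\ldots,\ell p_r$ have the symbols $\sigma(\partial_j)\sigma(\ell\omega)$, whose coefficients lie in $L_s$.
So these functions are affine over $L_s$ in the variables of order $s+1$, with independent linear parts.
Likewise, the members of $\Sigma$ of order $i\geq s+2$ have independent symbols with coefficients in $L_{s+1}$, so they are affine over $L_{i-1}$ in the variables of order $i$.
Hence $L$ is purely transcendental over $\ff(\Sigma)$, and $\G=\ff(\Sigma)$.
\end{proof}

This completes the proof of Theorem \ref{th-main}.

\section{Uniqueness of the normal forms}

\begin{theorem}\label{th-unique}
Let $\ff$ be differentially closed. Fields of different types in Theorem \ref{th-main} are not isomorphic over $\ff$.
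Two fields of type {\rm(W)}, or two of type {\rm(S)}, are isomorphic if and only if they have the same space $\sum\ff\partial_j$.
Two fields $\ff\langle Iv\rangle^A$ and $\ff\langle I'v\rangle^{A'}$ of type {\rm(L)} are isomorphic if and only if $A=A'$ and $I\cong I'$ as $\ff[\Delta]$-modules.
\end{theorem}
\begin{proof}
The module $P_\G$ depends only on $\G$. So does $d$ on $P_\G$, as in (\ref{eq-d}).
For types (W) and (S), the leading monomials found above show that $\Omega_\G$ is not free, that $P_\G=\G[\Delta]\,dv/\partial_1v$, and that $\G$ is exceptional with $\Lambda=\sum\G\partial_j$.
The two types correspond to the two cases of Lemma \ref{lm-lie}. They are distinguished by whether $c_0$ lies in a finite dimensional subspace $Q_0\subseteq Q$ with $dQ_0\subseteq\bigwedge^2Q_0$.
Conversely, Proposition \ref{pr-exc} brings $\G$ to the normal form for an echelon basis of $\Lambda$.
This basis can be fixed in advance, since $\partial c_0\notin\G c_0$ for every nonzero $\partial\in\sum\ff\partial_j$.

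Now let $E=\ff\langle Iv\rangle$ and $\G=E^A$ have type (L), and take $L=\ff\langle v\rangle$.
Let $h=q_0(v)$, where $q_0\in I$ is nonzero of least order.
For $a\in A$ and $q\in I$, the operator $qa-aq\in\U I$ has lower order than $q$. In particular $h(av)=ah(v)$.
Its symbol in degree $\ord q-1$ is $\sum\delta_i(a)\,\partial\sigma(q)/\partial\xi_i$.
So if we write $\gr I=J_0f_0$, then $J_0$ is invariant under translation by the span of the vectors $(\delta_ia)_i$.
The zero set of $J_0$ contains $0$ and has codimension at least 2.
Hence two independent elements $\partial\in\sum\ff\delta_i$ kill $A$, and for them $\partial h/h\in\G$.
It follows that $\G\neq\ff$ and $dh/h\in P_\G$.

By Rosenlicht's theorem \cite{Rosenlicht}, the rational invariants of an algebraic group separate its general orbits.
Apply this to the Zariski closures of $A$ in the groups $\mathrm{GL}(\U I_k)$.
It shows that two $\Delta$-embeddings of $E$ which agree on $\G$ give a point in the Kolchin closure of the graph of the action.
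They therefore differ by a point of $A$, namely the ratio of the two images of $h$.
Thus $E=\G\langle h\rangle$, and $A$ is the group of all affine automorphisms fixing $\G$, in the sense of Step 5 of Proposition \ref{pr-linear}.

Choose $g_0$ and $\varphi$ as in Section 3. Then $\varphi\in E$ and $\varphi(av)=a^{-1}\varphi(v)$, so $\varphi h\in\G$.
The closed form $\vartheta=d\varphi/\varphi$ therefore lies in $P_\G$, and
$$\Omega_{E/\ff}=E\otimes_\G N_\G,\qquad N_\G=\Omega_\G+\G[\Delta]\vartheta.$$
As $I$ is not principal, $N=LN_\G$ has $N_s=0$. So $\Omega_\G$ is not free, and $\G$ does not have type (R).
If $P_\G$ is free, Lemma \ref{lm-omega} lets us take $c\equiv-\vartheta$ modulo $\Omega_\G$. So $\G$ is not exceptional, and the four types are distinct.

Let $\G=E'^{A'}$ be a second presentation, giving the form $\vartheta'$ for the same $g_0$. We choose $\delta_1$ so that both coefficients $\varphi$ are nonzero.
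Over a compositum $R$ of the two ambient fields, the difference of the two Hessians is an $R[\Delta]$-linear map $R\Omega_\G\to RP_\G\otimes_RRP_\G$.
By Lemma \ref{lm-symbol}(2) it has degree $\leq2s$.
Evaluate it at $dg_0$, of order $k$. Apply to the first factor the linear form which kills elements of order less than $k$ and sends $\alpha$ of order $k$ to $(\sigma(\alpha)/\sigma(dg_0))(1,0,\ldots,0)$.
We find that $\vartheta-\vartheta'$ has order at most $s$.
If it is not zero, it is a closed generator $\omega$ of $P_\G$.
Then Lemma \ref{lm-omega} gives $\vartheta\in M+\Omega_s$, so $\vartheta\in M$ because $N_s=0$. Likewise $\vartheta'\in M$, which contradicts $M_s=0$.

So $\vartheta=\vartheta'$, and the two modules $N_\G$ agree.
Step 5 of Proposition \ref{pr-linear}, applied to $E\otimes_\G E'$, gives an affine isomorphism between the two presentations over $\U$ which is the identity on $\G$.
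It preserves the scalars $a(\gamma)$, so $A=A'$. It also gives $\U I\cong\U I'$, and hence $I\cong I'$ because $\ff$ is differentially closed.
Conversely, any isomorphism $I\cong I'$ commutes with $A$, since an order-preserving automorphism is determined by its scalar (Step 6).
\end{proof}

\section{Applications to rationality and cancellation}

Let $\ff$ again be arbitrary. A $\Delta$-extension $\G/\ff$ is {\it stably rational} if $\G\langle w_1,\ldots,w_r\rangle$ is purely $\Delta$-transcendental over $\ff$ for some $\Delta$-indeterminates $w_i$ over $\G$.
In $\Delta$-transcendence degree one, such a field satisfies the hypothesis of Theorem \ref{th-main}.

\begin{theorem}\label{th-rational}
Let $\G$ be as in Theorem \ref{th-main}.
\begin{enumerate}
\item[1)] $\G$ is a simple extension of $\ff$ if and only if $\Omega_{\G/\ff}$ is a free $\G[\Delta]$-module.
\item[2)] $\G$ is stably rational if and only if $\Omega_{\G/\ff}$ is a projective $\G[\Delta]$-module.
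\end{enumerate}
\end{theorem}
\begin{proof}
Part 1) was observed in Section 3.
For 2), note that projectivity of a finitely generated module is unaffected by extension of the $\Delta$-field, since $\mathrm{Ext}$ commutes with such extensions.
If $\G$ is stably rational, then $\Omega_\G$ becomes a direct summand of a free module over $\G\langle w\rangle$, so it is projective.

Conversely, let $\Omega_\G$ be projective and not free. Then $M=P$.
By Propositions \ref{pr-residue} and \ref{pr-linear}, $\G\cong\ff\langle Iv\rangle^A$, where $A$ is the group of $e$th roots of unity for some $e$.
The modules $I$ and $\Omega_\G$ become isomorphic over $\ff\langle Iv\rangle$, so $I$ is projective.
Finitely generated projective $\ff[\Delta]$-modules are stably free \cite[\S12.3]{MR}, so $I\oplus\ff[\Delta]^r\cong\ff[\Delta]^{r+1}$ for some $r$.
Hence $\ff\langle Iv,w_1,\ldots,w_r\rangle=\ff\langle z_0,\ldots,z_r\rangle$, where the $z_i$ are linear in $(v,w)$.
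Let $A$ scale $v$ and the $w_i$ simultaneously, and take a nonzero $h\in Iv$. Computing the invariants on both sides gives
$$\G\langle w_1/h,\ldots,w_r/h\rangle=\ff\langle z_0^e,z_1/z_0,\ldots,z_r/z_0\rangle.\qedhere$$
\end{proof}

\begin{cor}
Let $m\geq2$. The following are equivalent.
\begin{enumerate}
\item[1)] Every stably rational extension of $\ff$ of $\Delta$-transcendence degree one is simple.
\item[2)] Every element of $\ff$ is a constant.
\end{enumerate}
\end{cor}
\begin{proof}
If 2) holds, $\ff[\Delta]$ is a commutative polynomial ring, and its projective ideals are principal.
The preceding proof then shows that a projective $\Omega_\G$ is free.

Suppose instead that $\delta_1a\neq0$ for some $a\in\ff$. We use a standard construction of stably free modules (see \cite{Stafford}).
Let $I$ be the quotient of $\ff[\Delta]^2$ by the row $(\delta_2+a,\,-\delta_1)$.
Since $(\delta_2+a)\delta_1-\delta_1(\delta_2+a)=-\delta_1(a)$ is a unit, $I\oplus\ff[\Delta]\cong\ff[\Delta]^2$.
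So the fraction field $\G$ of the symmetric algebra of $I$ over $\ff$ satisfies $\G\langle w\rangle\cong\ff\langle z_0,z_1\rangle$.
It is the function field of the curve $\delta_1y=\delta_2x+ax$.
The filtration of $\Omega_\G$ defined by $dx$ and $dy$ has graded module isomorphic to the ideal $(\xi_1,\xi_2)$.
As this is torsion-free of rank one, the filtration agrees with the order filtration up to a shift.
Thus $J=(\xi_1,\xi_2)$, the module $\Omega_\G$ is not free, and $\G$ is not simple.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} Yu. Berest and G. Wilson, Ideal classes of the Weyl algebra and noncommutative projective geometry, Int. Math. Res. Not. 2002, no. 26, 1347--1396.
\bibitem{Bjork} J.-E. Bj\"ork, Rings of Differential Operators, North-Holland, 1979.
\bibitem{DJS} L. D'Alfonso, G. Jeronimo and P. Solern\'o, Effective differential L\"uroth's theorem, J. Algebra 406 (2014), 1--19.
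\bibitem{FL} L. Fu and W. Li, Unirational differential curves and differential rational parametrizations, arXiv:1911.11604.
\bibitem{GV} C. Godbillon and J. Vey, Un invariant des feuilletages de codimension 1, C. R. Acad. Sci. Paris S\'er. A 273 (1971), 92--95.
\bibitem{Guillemin} V. Guillemin, A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras, J. Differential Geom. 2 (1968), 313--345.
\bibitem{Igusa} J. Igusa, On a theorem of Lueroth, Mem. Coll. Sci. Univ. Kyoto Ser. A 26 (1951), 251--253.
\bibitem{Johnson} J. Johnson, K\"ahler differentials and differential algebra, Ann. of Math. 89 (1969), 92--98.
\bibitem{Kolchin1944} E. R. Kolchin, Extensions of differential fields II, Ann. of Math. 45 (1944), 358--361.
\bibitem{Kolchin1947} E. R. Kolchin, Extensions of differential fields III, Bull. Amer. Math. Soc. 53 (1947), 397--401.
\bibitem{Kolchin1973} E. R. Kolchin, Differential Algebra and Algebraic Groups, Academic Press, 1973.
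\bibitem{LW} W. Li and C.-R. Wei, On the partial differential L\"uroth's theorem, arXiv:2210.05469.
\bibitem{Luroth} J. L\"uroth, Beweis eines Satzes \"uber rationale Curven, Math. Ann. 9 (1875), 163--165.
\bibitem{MR} J. C. McConnell and J. C. Robson, Noncommutative Noetherian Rings, revised edition, Amer. Math. Soc., 2001.
\bibitem{Ollivier} F. Ollivier, Une r\'eponse n\'egative au probl\`eme de L\"uroth diff\'erentiel en dimension 2, C. R. Acad. Sci. Paris S\'er. I 327 (1998), 881--886.
\bibitem{Ritt} J. F. Ritt, Differential Equations from the Algebraic Standpoint, Amer. Math. Soc., 1932.
\bibitem{Rosenlicht} M. Rosenlicht, Some basic theorems on algebraic groups, Amer. J. Math. 78 (1956), 401--443.
\bibitem{Stafford} J. T. Stafford, Stably free, projective right ideals, Compositio Math. 54 (1985), 63--78.
\end{thebibliography}

\end{document}
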